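\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algorithmic}
\usepackage[section,boxed]{algorithm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\congest}{\textsf{CONGEST}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\poly}{\operatorname{poly}}

\title{Almost-Tight Distributed Minimum Cut Without Ideal Loads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the minimum cut problem on a weighted network with $n$ nodes, diameter $D$ and minimum cut value $\lambda$, in the \congest{} model. Let $\tau=\sqrt n\log^*n+D$. Nanongkai and Su [DISC 2014] showed that a minimum cut can be found deterministically in $O(\tau\lambda^4\log^2n)$ rounds, and a $(1+\epsilon)$-approximate one, with high probability, in $O(\tau\epsilon^{-5}\log^3n)$ rounds. We give a simpler proof of this theorem, with the bounds $O(\tau\lambda^3\log n)$ and $O(\tau\epsilon^{-4}\log^2n)$.

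The original proof, like later refinements of the tree packing theorem behind it, rests on the ideal loads of Thorup [Combinatorica 2007] and on the convergence of greedy tree packings to them. We replace this theory, and the recursive contraction built on it, by two elementary inequalities. They show that if no tree of a greedy packing crosses a minimum cut exactly once, then a near-minimum cut is obtained by deleting the most loaded edges of a single tree. One distributed subroutine handles both cases.
\end{abstract}

\section{Introduction}

The minimum cut of a network is the least total weight of links whose failure disconnects it. We ask how quickly a network can find such a cut when each link carries $O(\log n)$ bits per round (the \congest{} model; see Section~\ref{sec:prelim}). We write $n$ for the number of nodes, $D$ for the diameter, $\lambda$ for the weight of a minimum cut, and
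\[
\tau=\sqrt n\log^*n+D .
\]

Das Sarma et al.~\cite{DasSarma} proved that even approximating $\lambda$ takes $\Omega(\sqrt n/\log n+D)$ rounds. Ghaffari and Kuhn~\cite{GK} matched this bound up to polylogarithmic factors with a $(2+\epsilon)$-approximation. Nanongkai and Su~\cite{NS} then gave a randomized $(1+\epsilon)$-approximation in $O(\tau\epsilon^{-5}\log^3n)$ rounds and a deterministic exact algorithm in $O(\tau\lambda^4\log^2n)$ rounds. Later, Dory et al.~\cite{DEMN} and Ghaffari and Zuzic~\cite{GZ} obtained exact algorithms in $\tau\poly(\log n)$ rounds. These are randomized, and they need considerably more machinery because they search among cuts that cross a tree twice.

\paragraph{Results.}
We give a short proof of both results of \cite{NS} (Theorem~\ref{thm:main}). Its core is a deterministic algorithm that finds a $(1+\epsilon)$-approximate minimum cut in $O(\tau\lambda\epsilon^{-2}\log n)$ rounds. Taking $\epsilon<1/\lambda$ gives an exact algorithm in $O(\tau\lambda^3\log n)$ rounds. Edge sampling gives a $(1+\epsilon)$-approximation in $O(\tau\epsilon^{-4}\log^2n)$ rounds with high probability.\footnote{That is, with probability at least $1-n^{-c}$ for any desired constant $c$; we abbreviate this to w.h.p.} These bounds also cover the smaller ones stated in \cite{NS} for computing only the value of the cut. See Table~\ref{tab:results}.

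\paragraph{Techniques.}
As in \cite{NS}, we pack spanning trees greedily: each new tree is a minimum spanning tree (MST) with respect to the \emph{loads}, which count how often each edge has been used. A minimum cut that some tree crosses exactly once is found by evaluating the subtrees of that tree. The hard case is that every tree crosses it at least twice. Nanongkai and Su observed that the largest load then reveals the approximate \emph{value} of $\lambda$ \cite[Section~4.2]{NS}. To find a \emph{cut}, they show that every edge of the minimum cut is heavily loaded, contract the lightly loaded edges in the manner of Matula~\cite{Matula}, and pack again. Controlling individual edges requires Thorup's \emph{ideal loads}~\cite{Thorup}, which are defined recursively from the Nash-Williams--Tutte theorem, and his proof that greedy loads converge to them.

Our observation is that individual edges need not be controlled. Give each edge a length exponential in its load. In the hard case the total length grows so quickly that one of the trees, when it was chosen, held nearly a $2/\lambda$ fraction of the total length or more (Lemma~\ref{lem:growth}). But an MST that holds a fraction $\rho$ of the total length exposes a cut of weight at most $2/\rho$ when its longest edges are deleted (Lemma~\ref{lem:threshold}). The two factors of $2$ cancel, and this is the whole analysis.

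The algorithm therefore examines two kinds of sets: subtrees of a tree, and components of a forest. Both are subtrees of a rooted forest, so one three-step subroutine (Section~\ref{sec:scan}) replaces the two separate procedures of \cite{NS}. We also need no preliminary estimate of $\lambda$ from \cite{GK}. Apart from pipelining and the Chernoff bound, we use only Facts~\ref{fact:kp} and~\ref{fact:karger} below, both of which \cite{NS} uses as well.

\paragraph{Related Work and Credit.}
The closest structural result is due to de Vos \textcircled{r} Christiansen~\cite{dVC}. They show that after $\Theta(\lambda^3\log n)$ greedy trees, some minimum cut either is crossed once by a tree or separates a component of the lightly loaded edges. Together with the subroutines of \cite{NS}, this also leads to the exact bound above, so we do not claim that bound as new. Their proof goes through ideal loads, as does the improvement of Thorup's tree packing theorem by Arkhipov and Kolmogorov~\cite{AK}.

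The ideas in our two lemmas are classical. Lemma~\ref{lem:growth} is the multiplicative-weights analysis of tree packing \cite{PST,TK}, and keeping the lengths of the best iteration is how Garg and K\"onemann~\cite{GargK} extract a dual solution. Lemma~\ref{lem:threshold} is a form of the primal-dual argument of Goemans and Williamson~\cite{GW}. Chekuri, Guha and Naor~\cite{CGN} used that argument to round fractional $k$-cuts, and Quanrud~\cite{Quanrud} combined it with multiplicative weights to get a $(2+\epsilon)$-approximation. What we add is that this factor-$2$ method loses only $1+\epsilon$ in the hard case of \cite{NS}. Section~\ref{sec:scan} is a shortened and slightly more general version of \cite[Section~3]{NS}. Its marking step follows the merging nodes of that paper and the tree decompositions of Ghaffari and Parter~\cite{GP} and Dory~\cite{Dory}.

\begin{table}
\centering
\begin{tabular}{|c|c|c|}
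\hline
\textbf{Reference} & \textbf{Time} & \textbf{Approximation}\\
\hline
Nanongkai and Su \cite{NS} & $O(\tau\lambda^4\log^2n)$ & exact, deterministic\\
Dory et al.\ \cite{DEMN}, Ghaffari and Zuzic \cite{GZ} & $\tau\poly(\log n)$ & exact, randomized\\
This paper (see also \cite{dVC}) & $O(\tau\lambda^3\log n)$ & exact, deterministic\\
\hline
Das Sarma et al.\ \cite{DasSarma} & $\Omega(\sqrt n/\log n+D)$ & any\\
Ghaffari and Kuhn \cite{GK} & $O(\tau\epsilon^{-5}\log^2n\log\log n)$ & $2+\epsilon$\\
Nanongkai and Su \cite{NS} & $O(\tau\epsilon^{-5}\log^3n)$ & $1+\epsilon$\\
This paper & $O(\tau\epsilon^{-4}\log^2n)$ & $1+\epsilon$\\
\hline
\end{tabular}
\caption{Round complexities, with $\tau=\sqrt n\log^*n+D$.}\label{tab:results}
\end{table}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Communication Model.}
The network is a connected undirected graph on a set $V$ of $n\ge3$ nodes with distinct $O(\log n)$-bit IDs. We call its edges \emph{links}. In each synchronous round a node may send $O(\log n)$ bits over each of its links, and local computation is free. A link $xz$ has a weight $w(xz)\in\{0,1,\dots,\poly(n)\}$ known to its endpoints. By pipelining on a breadth-first search (BFS) tree, $k$ messages can be broadcast, or $k$ sums or minima of $O(\log n)$-bit values can be computed and announced, in $O(D+k)$ rounds~\cite{Peleg}.

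\paragraph{Minimum Cut Problem.}
We regard a link $xz$ as a bundle of $w(xz)$ parallel \emph{edges}, and let $G=(V,E)$ be the resulting multigraph. It has $m\le\poly(n)$ edges, and we assume that it is connected. For disjoint $A,B\subseteq V$, let $w(A,B)$ be the number of edges between $A$ and $B$, and let $d(A)=w(A,V\setminus A)$. A \emph{cut} is a set $S$ with $\emptyset\ne S\ne V$, its \emph{weight} is $d(S)$, and $\lambda$ is the least weight of a cut. A cut is \emph{$(1+\epsilon)$-approximate} if its weight is at most $(1+\epsilon)\lambda$; throughout, $0<\epsilon\le1$. The network has \emph{found} $S$ when every node knows whether it lies in $S$. All nodes can then learn $d(S)$ in $O(D)$ further rounds.

\paragraph{Known Results.}
Let $G(p)$ be obtained from $G$ by keeping each edge independently with probability $p$.

\begin{fact}[Kutten and Peleg \cite{KP}]\label{fact:kp}
Each of the following can be done deterministically in $O(\tau)$ rounds: (a)~computing an MST of the network for given $O(\log n)$-bit link costs; (b)~partitioning the nodes of a given spanning tree into $O(\sqrt n)$ subtrees, called \emph{fragments}, of diameter $O(\sqrt n)$.
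\end{fact}

\begin{fact}[Karger \cite{Karger}]\label{fact:karger}
For every $c$ there is a $c'$ such that, if $0<\gamma\le1$ and $p\lambda\ge c'\gamma^{-2}\ln n$, then with probability at least $1-n^{-c}$ every cut $S$ has weight between $(1-\gamma)p\,d(S)$ and $(1+\gamma)p\,d(S)$ in $G(p)$.
\end{fact}

\section{Distributed Algorithm for Finding the Lightest Subtree Cut}\label{sec:scan}

Let $T$ be a spanning tree of the network, rooted at the node with the smallest ID, and let $R$ be a forest obtained by deleting some links of $T$. Each node knows which of its links are in $T$ and in $R$. The words parent, child and ancestor refer to $R$, with the orientation of $T$. Let $v\dn$ consist of $v$ and its descendants in $R$. The sets $v\dn\neq V$ are the \emph{subtree cuts} of $R$. If $R=T$, they include, up to complementation, every cut that $T$ crosses exactly once. If $R\neq T$, they include every component of $R$.

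\begin{theorem}\label{thm:scan}
A lightest subtree cut of $R$ can be found deterministically in $O(\tau)$ rounds.
\end{theorem}

We mark $O(\sqrt n)$ nodes, whose subtrees can be evaluated over the BFS tree. Every other subtree will consist of a shallow part and at most one marked subtree.

\paragraph{Step 1: Mark $O(\sqrt n)$ Nodes.}
Split $T$ into $k=O(\sqrt n)$ fragments of diameter at most $h=O(\sqrt n)$, and name each fragment by its smallest ID. Broadcast the $k-1$ links of $T$ between fragments, together with the names of the fragments they join. This tells every node which node is at the top of its fragment, and flooding each fragment from its top orients $T$.

The top of each fragment becomes \emph{marked} and immediately sends its ID to its parent, if it has one. Every other node waits for all its children and then reports to its parent, if it has one. If it received no ID, it sends an empty message. If it received one, it forwards it. If it received two or more, it becomes marked and sends its own ID. This takes $O(h)$ rounds. If $q$ nodes are marked by the last rule, then they absorb at least $2q$ of the at most $k+q$ IDs in circulation. So $q\le k$, and at most $2k$ nodes are marked.

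For unmarked $v$, let $P_v$ be the set of nodes reached from $v$ by descending through unmarked nodes only, including $v$ itself. It lies inside one fragment. The ID of a marked node whose parent is in $P_v$ is forwarded all the way to $v$, so there is at most one such node. If it exists, call it $b(v)$ and put $B_v=b(v)\dn$; otherwise put $B_v=\emptyset$. For marked $v$, put $P_v=v\dn$ and $B_v=\emptyset$, and leave $b(v)$ undefined. In all cases $v\dn$ is the disjoint union of $P_v$ and $B_v$. Since $d(B_v)=w(B_v,V\setminus v\dn)+w(P_v,B_v)$, we get
\begin{equation}\label{eq:cut}
d(v\dn)=d(B_v)+\sum_{x\in P_v}c(x,v),
\qquad\text{where } c(x,v)=w(\{x\},V\setminus v\dn)-w(\{x\},B_v).
\end{equation}

\paragraph{Step 2: Compute the Terms $c(x,v)$.}
Let $A(x)=\{v: x\in P_v\}$. This set consists of the marked nodes on the path from $x$ to its root, and the nodes of that path before the first marked one. Hence $|A(x)|=O(\sqrt n)$.

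Every node $v$ sends its ID, its marking status and $b(v)$ to its children. Unmarked nodes relay such messages downward, and marked nodes do not. The messages move in lockstep without congestion and stop within $h+1$ rounds. Each node has now heard from all its ancestors up to the nearest marked proper ancestor, and each marked node broadcasts the ID of that ancestor, if there is one. After this, every node $x$ knows $A(x)$, and knows $b(v)$ for each $v\in A(x)$.

Next, every node sends its set $A(\cdot)$ to all its neighbors, in $O(\sqrt n)$ rounds. A neighbor $z$ of $x$ lies in $P_v$ exactly when $v\in A(z)$, and lies in $B_v$ exactly when $b(v)$ is defined and belongs to $A(z)$. So $x$ can compute $c(x,v)$ for every $v\in A(x)$.

\paragraph{Step 3: Add the Terms.}
The at most $2k$ sums \eqref{eq:cut} for marked $v$ are computed and announced over the BFS tree. This also tells every unmarked $v$ the value $d(B_v)$. The sums for unmarked $v$ are added up the trees $P_v$, all at once. In round $h+1-s$, for $s=h,\dots,1$, node $x$ sends its parent its partial sum for the unmarked $v\in A(x)$ that is $s$ levels above it, if there is one. Its children's partial sums for $v$ arrived one round earlier.

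Every $v$ now knows $d(v\dn)$. As $G$ is connected, this value is positive exactly when $v\dn\ne V$. A node $v$ with the least positive value is selected over the BFS tree, and $v$ and $b(v)$ are announced. A node $x$ lies in $v\dn$ exactly when $A(x)$ contains one of them. Each step takes $O(\tau)$ rounds, which proves Theorem~\ref{thm:scan}.\qed

\section{Minimum Cut Algorithms}\label{sec:mincut}

Section~\ref{sec:mst} shows how an MST exposes a light cut. Section~\ref{sec:alg} uses this to approximate the minimum cut, and Section~\ref{sec:dist} derives the distributed bounds.

\subsection{Light Cuts from Minimum Spanning Trees}\label{sec:mst}

Given positive edge lengths $y$, write $y(F)=\sum_{e\in F}y(e)$. For a spanning tree $T$, let $T^{<\theta}$ be the forest on $V$ formed by the edges of $T$ shorter than $\theta$.

\begin{lemma}\label{lem:threshold}
Let $T$ be an MST of $G$ with respect to $y$, and let $\rho=y(T)/y(E)$. Then for some $\theta>0$ the forest $T^{<\theta}$ has a component $S\ne V$ with $d(S)\le2/\rho$.
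\end{lemma}

\begin{proof}
Let $\beta$ be the least value of $d(S)$ over all components $S\neq V$ of all these forests. Let $N_T(\theta)$ and $N_E(\theta)$ count the edges of length at least $\theta$ in $T$ and in $E$. If $N_T(\theta)\ge1$, then $T^{<\theta}$ has $N_T(\theta)+1$ components, and at least $\beta$ edges leave each of them. An edge between two components has length at least $\theta$, for otherwise it could replace a longer edge of $T$. Hence $N_E(\theta)\ge\beta N_T(\theta)/2$ for every $\theta>0$, and
\[
y(E)=\int_0^\infty N_E(\theta)\,\mathrm d\theta\ \ge\ \frac\beta2\int_0^\infty N_T(\theta)\,\mathrm d\theta=\frac\beta2\,y(T).\qedhere
\]
\end{proof}

\subsection{The Algorithm}\label{sec:alg}

Algorithm~\ref{alg:main} packs trees until some edge has been used $L$ times. It then applies Lemma~\ref{lem:threshold} to the tree with the best ratio $\rho$. To \emph{scan} a forest is to find and record its lightest subtree cut. The slack in line~\ref{line:pick} only leaves room for rounding.

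\begin{algorithm}[H]
\caption{\textsc{Pack-and-Scan}$(G,\epsilon)$}\label{alg:main}
\begin{algorithmic}[1]
\STATE Set $\delta=\epsilon/4$, $L=\lceil\delta^{-2}\ln m\rceil$, and $\load(e)=0$ for all $e\in E$.
\FOR{$i=1,2,\dots$, as long as all loads are below $L$}
  \STATE Let $T_i$ be an MST for the lengths $y_i(e)=(1+\delta)^{\load(e)}$, and let $\rho_i=y_i(T_i)/y_i(E)$.
  \STATE Scan $T_i$, and add $1$ to the load of each of its edges.\label{line:scan1}
\ENDFOR
\STATE Choose $j$ with $\rho_j\ge(1-\delta/2)\max_i\rho_i$.\label{line:pick}
\STATE Using the lengths $y_j$, scan $T_j^{<\theta}$ for $\theta=(1+\delta)^0,\dots,(1+\delta)^{L-1}$.\label{line:scan2}
\STATE Output the lightest cut recorded.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
Algorithm~\ref{alg:main} packs at most $\lambda L$ trees and outputs a cut of weight at most $(1+\epsilon)\lambda$.
\end{theorem}

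Fix a minimum cut, and let $C$ be the set of its $\lambda$ edges. Let $t$ be the number of trees packed. No load ever exceeds $L$, so
\begin{equation}\label{eq:count}
\sum_{i=1}^t|T_i\cap C|\le\lambda L.
\end{equation}
Every spanning tree meets $C$, and therefore $t\le\lambda L$.

\begin{lemma}\label{lem:growth}
If $|T_i\cap C|\ge2$ for all $i$, then $\max_i\rho_i\ge(1-3\delta/2)\cdot2/\lambda$.
\end{lemma}

\begin{proof}
Let $\rho=\max_i\rho_i$. The total length starts at $m$, and iteration $i$ multiplies it by $1+\delta\rho_i\le\exp(\delta\rho)$. At the end some edge has length $(1+\delta)^L$. Since \eqref{eq:count} gives $t\le\lambda L/2$,
\[
(1+\delta)^L\le m\exp(\delta\rho\lambda L/2).
\]
Take logarithms, use $\ln(1+\delta)\ge\delta-\delta^2/2$ and $\ln m\le\delta^2L$, and divide by $\delta L$. The result is $1-\delta/2\le\delta+\rho\lambda/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
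If $|T_i\cap C|=1$ for some $i$, then line~\ref{line:scan1} records a minimum cut. Suppose not. Every length $y_j(e)$ is one of the thresholds in line~\ref{line:scan2}, so that line scans every disconnected forest of the form $T_j^{<\theta}$. By Lemmas~\ref{lem:threshold} and~\ref{lem:growth}, it records a cut of weight at most
\[
\frac2{\rho_j}\le\frac{\lambda}{(1-\delta/2)(1-3\delta/2)}\le\frac{\lambda}{1-\epsilon/2}\le(1+\epsilon)\lambda.\qedhere
\]
\end{proof}

\subsection{Distributed Implementation}\label{sec:dist}

\begin{theorem}\label{thm:main}
In the \congest{} model, with $\tau=\sqrt n\log^*n+D$ and without prior knowledge of $\lambda$, one can find
\begin{enumerate}
\item[(a)] a $(1+\epsilon)$-approximate minimum cut deterministically in $O(\tau\lambda\epsilon^{-2}\log n)$ rounds;
\item[(b)] a $(1+\epsilon)$-approximate minimum cut w.h.p.\ in $O(\tau\epsilon^{-4}\log^2n)$ rounds;
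\item[(c)] a minimum cut deterministically in $O(\tau\lambda^3\log n)$ rounds.
\end{enumerate}
\end{theorem}

We first implement Algorithm~\ref{alg:main}. Cut weights are integers and $\lambda\le m$, so $\epsilon=1/(m+1)$ already forces an exact answer. We may thus assume $\epsilon\ge1/(m+1)$, which makes $1/\delta$ and $L$ polynomial in $n$.

The endpoints of a link store the loads of its edges in every iteration. Length increases with load, so $T_i$ is obtained from Fact~\ref{fact:kp}(a) by letting each link stand for its least loaded edge, with that load as its cost. Links of weight zero get cost $L$, and ties are broken by IDs. The test on the largest load takes $O(D)$ rounds, and each scan is one call to Theorem~\ref{thm:scan}.

For line~\ref{line:pick}, the sums $y_i(T_i)$ and $y_i(E)$ are added up the BFS tree, with each edge counted at one endpoint. Every node rounds its partial sum, if nonzero, up to a power of $1+\delta/(4n)$ and sends only the exponent. The true sums are at most $m(1+\delta)^L$, so the exponent has $O(\log n)$ bits. Rounding inflates each sum by a factor between $1$ and $(1+\delta/(4n))^n\le\exp(\delta/4)$. The index $j$ with the largest computed ratio therefore satisfies $\rho_j\ge\exp(-\delta/2)\max_i\rho_i\ge(1-\delta/2)\max_i\rho_i$.

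\paragraph{Time analysis.}
There are at most $\lambda L$ iterations and $L$ further scans, each taking $O(\tau)$ rounds. Since $L=O(\epsilon^{-2}\log n)$, this proves (a).

\paragraph{Removing the dependence on $\lambda$.}
Let $\gamma=\epsilon/5$ and $K=c'\gamma^{-2}\ln n$ for a large constant $c'$. We try $p=2^{-\lceil\log_2m\rceil},\dots,\frac14,\frac12,1$ in this order. For each $p$ we draw a fresh sample $G(p)$; one endpoint of each link draws its new weight and tells the other. If $G(p)$ is disconnected, which one MST computation reveals, we move on. Otherwise we run (a) on $G(p)$ with accuracy $\gamma$, communicating over the original network. We stop and output the returned cut if it has weight at least $4K$ in $G(p)$, or if $p=1$.

For the analysis, draw all the samples in advance. Let $X_p$ be the number of edges of $C$ in $G(p)$, which is an upper bound on the minimum cut of $G(p)$. The following hold w.h.p.
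\begin{enumerate}
\item[(i)] The conclusion of Fact~\ref{fact:karger} holds for every $p$ with $p\lambda\ge K$.
\item[(ii)] $X_p\le2K$ for every $p$ with $p\lambda<K$.
\item[(iii)] $\sum_{p:\,p\lambda<16K}X_p\le64K$.
\end{enumerate}
Indeed, by the Chernoff bound, a sum of independent indicators with mean at most $\mu$ exceeds $2\mu$ with probability at most $\exp(-\mu/3)$. We take $\mu=K$ for (ii) and $\mu=32K$ for (iii).

If we stop at $p=1$, the output is $(1+\gamma)$-approximate. Otherwise $p\lambda\ge K$, by (ii) and because $(1+\gamma)2K<4K$. Then (i) shows that the output $S$ satisfies
\[
d(S)\le\frac{(1+\gamma)X_p}{(1-\gamma)p}\le\frac{(1+\gamma)^2}{1-\gamma}\,\lambda\le(1+\epsilon)\lambda .
\]
The search starts with $p\lambda\le1$, and by (i) it stops as soon as $p\lambda\ge8K$, if not before. So every $p$ that we try has $p\lambda<16K$. By (a) and (iii), the total time is $O(\tau\log n+\tau K\gamma^{-2}\log n)=O(\tau\epsilon^{-4}\log^2n)$. This proves (b).

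\paragraph{Finding an exact minimum cut.}
Run (a) with $\epsilon=1$ to get a cut of weight $\lambda'\in[\lambda,2\lambda]$, and run it again with $\epsilon=1/(\lambda'+1)$. The second cut has integer weight less than $\lambda+1$, so it is a minimum cut. The two runs take $O(\tau\lambda^3\log n)$ rounds. This proves (c) and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
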